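\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\begin{center}
{\Large\textbf{Diophantine sums and the central limit theorem\\[1mm] for toral translations}}

\vspace{6mm}

{\footnotesize \textbf{Keywords:} Diophantine sum, Kronecker sequence, temporal limit theorem,\\ multiplicative Diophantine approximation, Sidon set}

{\footnotesize \textbf{Mathematics Subject Classification (2020):} 11K38, 11J71, 37A44, 60F05}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Beck proved that the visits of a quadratic irrational rotation to an interval obey a central limit theorem when only the time is random. We give a criterion for the same phenomenon that applies to every minimal translation of a torus of any dimension. For parallelepipeds, a Gaussian limit forces a certain sum of reciprocals of fractional parts to be slowly varying, and this condition is also sufficient up to a factor $\log\log N$. For logarithmic singularities it is necessary and sufficient. We deduce an almost everywhere version of Beck's theorem for totally real fields of every degree, with an explicit variance, and a central limit theorem for logarithmic singularities over every badly approximable vector. The proofs rest on the fact that for any translation, the frequencies which carry most of the Diophantine sum form almost a Sidon set.
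\end{abstract}

\section{Introduction}

Let $\alpha\in\R^d$, with $1,\alpha_1,\dots,\alpha_d$ linearly independent over $\mathbb{Q}$, and let $b_1,\dots,b_d$ be a basis of $\R^d$. This paper concerns the Diophantine sum
\begin{equation}\label{S}
S_N=\sum_{h\in\Z^d\setminus\{0\}}\frac{1}{r(h)^2}\min\left\{N,\frac{1}{\|h\cdot\alpha\|}\right\}^2,\qquad r(h)=\prod_{i=1}^d\max\{1,|h\cdot b_i|\},
\end{equation}
where $\|\cdot\|$ is the distance to $\Z$, and what its growth says about the ergodic sums
\[ D_n(y)=\sum_{k=0}^{n-1}f(y+k\alpha),\qquad y\in\T^d=\R^d/\Z^d . \]
The main example is the discrepancy of the parallelepiped $P_\ell=\{\sum t_ib_i : 0\le t_i<\ell_i\}$, $\ell\in(0,\infty)^d$, which corresponds to $f_\ell(x)=\sum_{m\in\Z^d}\mathbf{1}_{P_\ell}(x+m)-\mathrm{vol}(P_\ell)$.

Let $\sigma_N^2$ be the variance of the $N$ numbers $D_0(y),\dots,D_{N-1}(y)$, averaged over $y$. With $\Phi$ the standard normal distribution function, put
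\[ \Delta_N(y)=\inf_{A\in\R}\ \sup_{u\in\R}\left|\frac1N\#\{0\le n<N : D_n(y)\le A+u\sigma_N\}-\Phi(u)\right| . \]
Thus $\Delta_N(y)\to0$ means that the single orbit of $y$ satisfies a \emph{temporal} central limit theorem.

For $d=1$, Beck \cite{BE2} discovered such a theorem for quadratic irrationals and intervals with rational endpoints. Other proofs and extensions, in particular to badly approximable $\alpha$, are in \cite{ADDS,BO2,BU}. Dolgopyat and Sarig \cite{DS} showed that the temporal limit theorem fails for a typical rotation. All of this work uses continued fractions or an equivalent renormalization. For $d\ge2$, Beck \cite{BE1} found the almost sure size of the discrepancy, and Dolgopyat and Fayad \cite{DF} obtained a Cauchy law when $\alpha$ is random too. The result closest to ours is that of Levin \cite{LE}. Using the $S$-unit theorem, he proved a Gaussian law for the lattice point remainder of lattices from totally real fields, when all the sides of the box are random.

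Our first result is a theorem of Beck's type for these fields: the parallelepiped and the starting point are fixed, and only the time is random. Let $1,\alpha_1,\dots,\alpha_d$ be a basis of a totally real field, with embeddings $\xi\mapsto\xi^{(0)}=\xi,\ \xi^{(1)},\dots,\xi^{(d)}$ and norm $\mathrm{Nm}$. Let $\mathcal{M}$ be the module generated by this basis, and $\mathcal{D}$ its discriminant. Let $U$ be the group of totally positive units preserving $\mathcal{M}$, and $\mathcal{R}$ the covolume of $\{(\log u^{(i)})_{i=1}^d : u\in U\}$ in $\R^d$.

\begin{thm}\label{algebraic}
Let $\alpha$ be as above, and $b_i=\alpha^{(i)}-\alpha$. For a.e.\ $\ell$, the function $f_\ell$ satisfies $\Delta_N(y)\to0$ for a.e.\ $y$, and
\[ \sigma_N^2\sim\frac{\mathcal{D}}{2^{d+2}\pi^{2d+2}\,d!\,\mathcal{R}}\Bigg(\sum_{\xi\in(\mathcal{M}\setminus\{0\})/U}\frac{1}{\mathrm{Nm}(\xi)^2}\Bigg)(\log N)^d . \]
\end{thm}

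The units play no role in the Gaussian law itself. Borda \cite{BO1} replaced order of magnitude estimates for sums of reciprocals of fractional parts by asymptotic formulas. For the sum \eqref{S}, it is regularity of this kind that decides whether the central limit theorem holds. Define
\[ \delta_N=\frac{1}{S_N}\max_{1\le M\le N}\left(S_M-S_{M/2}\right), \]
where $M$ is real. Dirichlet's theorem gives $S_M-S_{M/2}\gg1$, so $S_N\gg\log N$. Hence $\delta_N\to0$ if and only if $S_N$ is slowly varying, that is, $S_{2N}\sim S_N$.

\begin{thm}\label{criterion}
Let $\alpha$ and $b_1,\dots,b_d$ be arbitrary. Let $f=f_\ell$, where $\ell$ ranges over a compact box $Q\subset(0,\infty)^d$ of positive volume.
\begin{itemize}
\item[(i)] If $\delta_N\log\log N\to0$, then $\Delta_N\to0$ in measure on $Q\times\T^d$.
\item[(ii)] If $\Delta_N\to0$ in measure on $Q\times\T^d$, then $\delta_N\to0$.
\item[(iii)] We have $\Delta_N(y)\to0$ for a.e.\ $(\ell,y)$, provided that for some $\varepsilon>0$,
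\begin{equation}\label{regular}
S_{N^2}\ll S_N\qquad\text{and}\qquad\delta_N\ll(\log N)^{-\varepsilon}.
\end{equation}
\end{itemize}
For the standard basis, the set of $\alpha$ satisfying \eqref{regular} has Hausdorff dimension $d$.
\end{thm}

In particular, any asymptotic formula $S_N=C(\log N)^\gamma+O((\log N)^{\gamma-\varepsilon})$ with $C>0$ implies the temporal central limit theorem almost everywhere. We do not know whether the factor $\log\log N$ in (i) is needed. Nor can we check the criterion for the standard basis and a vector such as $(\sqrt2,\sqrt3)$, for which even Littlewood's conjecture is open.

For $d=1$ the relevant frequencies $h$ are essentially the convergent denominators. They are lacunary, which puts one close to the setting of Salem and Zygmund \cite{SZ}. For $d\ge2$ there can be $(\log N)^{d-1}$ relevant frequencies of each size, and one must control the additive relations between them with no information on $\alpha$. Lemma \ref{sidon} does this by showing that too many relations would create a much better approximation nearby.

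The general results, Theorems \ref{main} and \ref{almostsure}, are proved in Section \ref{mainsection}. Section \ref{relatedsection} treats logarithmic singularities, where the criterion is exact, and sums of fixed length with a random starting point.

\section{Main estimates}\label{mainsection}

We allow a more general weight in \eqref{S}. Let $(L_1,\dots,L_p):\R^d\to\R^{d_1}\times\dots\times\R^{d_p}$ be a linear isomorphism, and
\[ r(h)=\prod_{i=1}^p\max\{1,|L_ih|_\infty\}^{d_i} . \]
Let $f\in L^2(\T^d)$ be real, nonzero and of mean zero, with $|\widehat f(h)|\le C_0/r(h)$. Parallelepipeds are the case $p=d$, since
\begin{equation}\label{fourier}
|\widehat{f_\ell}(h)|=|\det(b_1,\dots,b_d)|\prod_{i=1}^d\left|\frac{\sin(\pi\ell_i\,h\cdot b_i)}{\pi\,h\cdot b_i}\right|\qquad(h\ne0).
\end{equation}
Throughout, $N\ge16$. Put $\beta_N=\delta_N\log\log N$ if $p\ge2$, and $\beta_N=\delta_N$ if $p=1$.

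\subsection{General vectors}

In this subsection implied constants depend only on the $L_i$ and on $C_0$, and not on $\alpha$. The letter $c$ denotes small positive constants depending only on $d$.

\begin{thm}\label{main}
For every $\alpha$ and $N$,
\[ \int_{\T^d}\Delta_N(y)\dd y\ll\beta_N^{\,c}\,\frac{S_N}{\sigma_N^2}. \]
\end{thm}

Fix $N$. For $h\neq0$ let $T_h=\min\{N,\|h\cdot\alpha\|^{-1}\}$ and $w(h)=T_h^2/r(h)^2$, so that $S_N=\sum w(h)$. The \emph{shape} $s(h)\in[0,\infty)^{p+1}$ of $h\in\Z^d$ has coordinates
\[ s_0(h)=\log\max\{1,N\|h\cdot\alpha\|\},\qquad s_i(h)=d_i\log\max\{1,|L_ih|_\infty\}\quad(1\le i\le p). \]
On $\R^{p+1}$ we write $|x|=\sum|x_i|$, use $\le,\wedge,\vee$ coordinatewise, and put $\mathbf{d}=(d,\dots,d)$. Then
\begin{equation}\label{triangle}
w(h)=N^2e^{-2|s(h)|}\qquad\text{and}\qquad s(h\pm h')\le(s(h)\vee s(h'))+\mathbf{d}.
\end{equation}
If $0\le x'\le x$, then $\{h:s(h)\le x\}$ can be cut into $O(e^{|x-x'|})$ pieces, within each of which all differences have shape at most $x'$. Hence
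\begin{equation}\label{pigeonhole}
\#\{h:s(h)\le x\}\ll e^{|x-x'|}\,\#\{h:s(h)\le x'\}.
\end{equation}

For $x\ge0$ define
\[ \varphi(x)=\min_{u\in\Z^d\setminus\{0\}}\left(|s(u)|+\frac{|x-s(u)|}{10}\right),\qquad t(x)=|x|-\varphi(x). \]
As $\varphi$ is $\frac1{10}$-Lipschitz,
\begin{equation}\label{lipschitz}
|t(x)-t(x')|\le1.1|x-x'|,\qquad\text{and}\qquad t(x)\ge t(x')+0.9|x-x'|\quad\text{if }x\ge x'.
\end{equation}
Clearly $t(s(u))\ge0$ for all $u\ne0$. Therefore
\begin{equation}\label{empty}
\text{if }t(x)<0,\text{ then no }u\ne0\text{ satisfies }s(u)\le x.
\end{equation}
For $K\ge1$ let $E_K=\{h\ne0:t(s(h))\le K\}$. These are the frequencies with no much heavier frequency of a nearby shape. They are a quantitative variant of the relative minima used by Bykovskii \cite{BY}. We first check that they carry most of $S_N$.

\begin{lem}\label{mass}
If $t(x)\ge0$, then $\#\{h:s(h)\le x\}\ll e^{10t(x)/9}$. Further, $\sum_{h\notin E_K}w(h)\ll e^{-K/2}S_N$.
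\end{lem}

\begin{proof}
Choose $0\le x'\le x$ with $|x-x'|=\min\{|x|,10t(x)/9+1\}$. Then $x'=0$ or $t(x')<0$. In both cases only $O(1)$ vectors have shape at most $x'$, and \eqref{pigeonhole} gives the first claim.

Group the nonzero $h\notin E_K$ by the integer point $x$ obtained by rounding $s(h)$ up. We have $t(x)>K$, so the weight of this group is
\[ \ll N^2e^{-2|x|+10t(x)/9}\le N^2e^{-2\varphi(x)}e^{-K/2}. \]
It remains to note that $N^2\sum_xe^{-2\varphi(x)}\le\sum_{u\ne0}w(u)\sum_xe^{-|x-s(u)|/5}\ll S_N$.
\end{proof}

The next lemma is the heart of the paper.

\begin{lem}\label{sidon}
Every $v\ne0$ has $\ll e^{CK}\log\log N$ representations $v=h-h'$ with $h,h'\in E_K$, where $C$ depends only on $d$. If $p=1$, the factor $\log\log N$ can be omitted.
\end{lem}

\begin{proof}
Let $z=s(v)$. Given a representation, write $a=s(h)$, $a'=s(h')$ and $R=|a-a'|$. One of $a,a'$ is at distance at least $R/2$ from $a\wedge a'$, and likewise from $a\vee a'$. Since $t(a),t(a')\in[0,K]$, we get from \eqref{lipschitz} that
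\begin{equation}\label{minmax}
t(a\wedge a')\le K-0.45R,\qquad0.45R\le t(a\vee a')\le K+1.1R .
\end{equation}
Moreover $z\le(a\vee a')+\mathbf{d}$ and $t(z)\ge0$. By \eqref{lipschitz} and \eqref{minmax}, the distance between these two points is $O_d(R+K)$. Thus
\begin{equation}\label{near}
|a-z|+|a'-z|=O_d(R+K).
\end{equation}

Let $C_1$ be large in terms of $d$. If there is a representation with $R\le C_1K$, then $t(z)=O_d(K)$ by \eqref{near}. All such representations satisfy $s(h)\le x$ for a single $x$ with $|x-z|=O_d(K)$. By Lemma \ref{mass}, their number is $\ll e^{CK}$.

Next, fix $R_0\ge C_1K$. We claim that there are $O(1)$ representations with $R_0\le R<2R_0$. By \eqref{near}, their pairs $(a,a')$ lie in a ball of radius $O(R_0)$, so it is enough to show that these pairs are $R_0/10$-separated. Suppose that $v=h-h'=\tilde h-\tilde h'$ are two different representations with $|a-\tilde a|+|a'-\tilde a'|\le R_0/10$. The nonzero vector
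\[ u=h-\tilde h=h'-\tilde h' \]
can be estimated by \eqref{triangle} in two ways, which gives
\[ s(u)\le x:=\big((a\vee\tilde a)\wedge(a'\vee\tilde a')\big)+\mathbf{d}. \]
Here $|x-a\wedge a'|\le R_0/10+|\mathbf{d}|$. By \eqref{minmax},
\[ t(x)\le K-0.45R_0+0.11R_0+1.1|\mathbf{d}|<0 . \]
This contradicts \eqref{empty}, and proves the claim.

Taking $u=(1,0,\dots,0)$ in the definition of $\varphi$ shows that $|s(h)|\ll K+\log N$ for $h\in E_K$. Hence $O(\log\log N)$ dyadic ranges cover all $R\ge C_1K$, and the general bound follows.

Finally, let $p=1$ and $R\ge C_1K$. By \eqref{lipschitz} and \eqref{minmax}, both $a$ and $a'$ are at distance at least $R/3$ from $a\vee a'$. There are only two coordinates, so $a$ and $a'$ differ by at least $R/3$ in each. Then \eqref{triangle} forces $z=(a\vee a')+O_d(1)$, whence $R\asymp t(z)$. Only $O(1)$ dyadic ranges occur.
\end{proof}

We now turn to the ergodic sums. Write $\theta=h\cdot\alpha$. Parseval's formula gives
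\begin{equation}\label{variance}
\sigma_N^2=\sum_{h\ne0}\frac{|\widehat f(h)|^2}{4\sin^2\pi\theta}\left(1-\frac{\sin^2\pi N\theta}{N^2\sin^2\pi\theta}\right)\asymp\sum_{h\ne0}|\widehat f(h)|^2T_h^2\ll S_N .
\end{equation}
For $k\ge0$ let
\[ g_k(y)=\frac1{2^{k+1}}\sum_{n=0}^{2^k-1}\big(D_{n+2^k}(y)-D_n(y)\big),\qquad\text{so that}\qquad|\widehat{g_k}(h)|=|\widehat f(h)|\frac{\sin^2\pi2^k\theta}{2^{k+1}\sin^2\pi\theta}. \]
Let $I$ be an interval of $2^J$ nonnegative integers, and $A_I(y)$ the average of $D_n(y)$ over $I$. Repeated bisection of $I$ gives the Haar expansion
\begin{equation}\label{haar}
D_n(y)-A_I(y)=\sum_{k<J}\pm g_k(y+n_k\alpha)\qquad(n\in I).
\end{equation}
Here $n_k$ is the first element of the subinterval of length $2^{k+1}$ containing $n$, and the sign records the half of it in which $n$ lies. If $n$ is uniform in $I$, the signs are independent and uniform, and $n_k$ is determined by the signs of index greater than $k$. In particular, $\sigma_{2^J}^2=\sum_{k<J}\|g_k\|_2^2$.

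By the definition of $\delta_N$,
\begin{equation}\label{slice}
\sum_{M\le T_h<2M}w(h)\ll S_M-S_{M/2}\le\delta_NS_N\qquad(1\le M\le N).
\end{equation}
Summing over dyadic $M$ shows that $\delta_N\gg1/\log N$. For $2^k\le N$ we have
\begin{equation}\label{multiplier}
|\widehat{g_k}(h)|\ll w(h)^{1/2}\min\{2^k/T_h,\,T_h/2^k\}.
\end{equation}
Splitting the sums dyadically in $T_h$, we obtain from \eqref{variance}, \eqref{slice} and \eqref{multiplier} that
\begin{equation}\label{increment}
\|g_k\|_2^2\ll\delta_NS_N,\qquad|\sigma_N^2-\sigma_{2^k}^2|\ll\delta_NS_N\log(2N/2^k)\qquad(2^k\le N).
\end{equation}

Lemma \ref{sidon} implies that the square function of the martingale \eqref{haar} is nearly constant.

\begin{lem}\label{square}
For any $y_0,y_1,\ldots\in\T^d$,
\[ \int_{\T^d}\max_{2^J\le N}\Bigg|\sum_{k<J}g_k(y+y_k)^2-\sigma_{2^J}^2\Bigg|\dd y\ll\beta_N^{\,c}S_N . \]
\end{lem}

\begin{proof}
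We may assume $\beta_N\le1$. First fix $J$. Let $g_k'$ be the part of $g_k$ with frequencies in the symmetric set $E_K$. By \eqref{multiplier}, Lemma \ref{mass} and the Cauchy--Schwarz inequality, $V(y)=\sum_{k<J}g_k'(y+y_k)^2$ differs from $\sum_{k<J}g_k(y+y_k)^2$ by $O(e^{-K/4}S_N)$ in $L^1$. Summing \eqref{multiplier} over $k$ gives
\[ |\widehat V(v)|\ll\sum_{\substack{h,h'\in E_K\\h-h'=v}}\Big(w(h)w(h')\min\{T_h/T_{h'},\,T_{h'}/T_h\}\Big)^{1/2}. \]
For $v\ne0$ we apply Cauchy--Schwarz and Lemma \ref{sidon}. By \eqref{slice},
\[ \sum_{h,h'}w(h)w(h')\min\{T_h/T_{h'},\,T_{h'}/T_h\}\ll\delta_NS_N^2, \]
so $\sum_{v\ne0}|\widehat V(v)|^2\ll e^{CK}\beta_NS_N^2$. For a fixed $J$, the integral is therefore
\[ \ll\big(e^{-K/4}+e^{CK/2}\beta_N^{1/2}\big)S_N\ll\beta_N^{2c}S_N, \]
on choosing $K=1+(2C)^{-1}\log(1/\beta_N)$.

By \eqref{increment} we can select $O(\beta_N^{-c})$ values of $J$, including the first and the last, such that $\sigma_{2^J}^2$ grows by $O(\beta_N^{\,c}S_N)$ from one to the next. Add the estimates for these values, and use the monotonicity in $J$ of both terms in between.
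\end{proof}

We also need a standard form of the martingale central limit theorem, which we prove by Lindeberg's method.

\begin{lem}\label{martingale}
Let $X=\sum_k\epsilon_ka_k$ be a finite sum, where the $\epsilon_k$ are independent uniform signs and $a_k$ is determined by the earlier signs. Let $Y=|\sum a_k^2-1|+\max a_k^2$. For $0<\tau\le1$,
\[ \sup_u|\Pr(X\le u)-\Phi(u)|\ll\tau^{1/8}+\Pr(Y>\tau). \]
\end{lem}

\begin{proof}
Replace $a_k$ by $0$ from the first index at which $a_k^2>\tau$ or $a_1^2+\dots+a_k^2>1+\tau$. This changes nothing on $\{Y\le\tau\}$. Let $\psi$ be the indicator of a half-line, smoothed at scale $\gamma=\tau^{1/8}$. Put $F(x,v)=\mathbb{E}\,\psi(x+\sqrt vZ)$ with $Z$ standard normal. Since $F(x,v)=\mathbb{E}F(x+aZ,v-a^2)$, Taylor's formula gives
\[ \mathbb{E}F(x+\epsilon_ka,v-a^2)=F(x,v)+O(|a|^3\gamma^{-3}). \]
Telescoping yields $\mathbb{E}F(X,1+\tau-\sum a_k^2)=F(0,1+\tau)+O(\tau^{1/2}\gamma^{-3})$. On $\{Y\le\tau\}$ the second argument on the left is at most $2\tau$. Hence $\mathbb{E}\psi(X)=\mathbb{E}\psi(Z)+O(\gamma+\Pr(Y>\tau))$, and removing the smoothing costs $O(\gamma)$.
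\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $\beta_N\le1$. Choose $J$ with $2^J\le N$ and $N/2^J\asymp\delta_N^{-1/4}$. The intervals $I_j=[j2^J,(j+1)2^J)$ contained in $[0,N)$ cover all but a proportion $O(\delta_N^{1/4})$ of it.

On each $I_j$ apply Lemma \ref{martingale} to the sum \eqref{haar} divided by $\sigma_N$. A single square is the difference of two partial sums. So by Lemma \ref{square} and \eqref{increment}, the average of $Y$ over $n$ and $y$ is $\ll\beta_N^{\,c}S_N/\sigma_N^2$. With $\tau=\beta_N^{c/2}$, the distribution function of $(D_n-A_{I_j})/\sigma_N$ on $I_j$ is, on average over $y$, uniformly within $O(\beta_N^{c/16}S_N/\sigma_N^2)$ of $\Phi$.

Finally, $A_{I_{j+1}}(y)-A_{I_j}(y)=2g_J(y+j2^J\alpha)$, so \eqref{increment} gives $\|A_{I_j}-A_{I_0}\|_2\ll\delta_N^{1/4}S_N^{1/2}$. As $\Phi$ is Lipschitz, we may use the centering $A_{I_0}(y)$ on all the intervals, at a cost of $O(\delta_N^{1/4}S_N^{1/2}/\sigma_N)$.
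\end{proof}

From now on, implied constants may also depend on $\alpha$.

\begin{thm}\label{almostsure}
If \eqref{regular} holds and $\sigma_N^2\ge S_N(\log N)^{-o(1)}$, then $\Delta_N(y)\to0$ for a.e.\ $y$.
\end{thm}

\begin{proof}
By \eqref{increment}, $\sigma_N\sim\sigma_{2^J}\to\infty$ whenever $1\le N/2^J\ll1$. Apply Lemma \ref{square} with $N=2^{2^j}$, and then Markov's inequality and the Borel--Cantelli lemma. For each fixed sequence $(y_k)$ and a.e.\ $y$, we get
\begin{equation}\label{strong}
\sum_{k<J}g_k(y+y_k)^2\sim\sigma_{2^J}^2,\qquad\text{and hence}\qquad\max_{k\le J}|g_k(y+y_k)|=o(\sigma_{2^J}).
\end{equation}

For a $2$-adic integer $\omega$, let $\omega_k\in[0,2^k)$ be its residue modulo $2^k$. Let $Y_J(y,\omega)$ be the quantity $Y$ of Lemma \ref{martingale} formed from the numbers $g_k(y-\omega_{k+1}\alpha)/\sigma_{2^J}$, $k<J$. By \eqref{strong}, $Y_J\to0$ a.e.\ on $\T^d\times\Z_2$. The translation of this group by $(\alpha,1)$ is ergodic. By Birkhoff's theorem and \eqref{strong}, almost every $(y,\omega)$ has the following two properties.
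\begin{itemize}
\item[(a)] For each $\tau>0$, the upper density of $\{n:\sup_{J\ge J_0}Y_J(y+n\alpha,\omega+n)>\tau\}$ tends to $0$ as $J_0\to\infty$.
\item[(b)] For each integer $j\ge0$, we have $g_J(y+(j2^J-\omega_J)\alpha)=o(\sigma_{2^J})$.
\end{itemize}

Fix such a pair and a large integer $m$. Given $N$, choose $J$ with $m\le N/2^J<2m$. The intervals $I_j=[j2^J-\omega_J,(j+1)2^J-\omega_J)$ contained in $[0,N)$ cover all but a proportion $2/m$ of it. By (b), their averages $A_{I_j}(y)$ agree up to $o(\sigma_N)$. On each of them \eqref{haar} holds with $n_k=n-(\omega+n)_{k+1}$, so the relevant value of $Y$ is $Y_J(y+n\alpha,\omega+n)$. Lemma \ref{martingale} and (a) give $\limsup\Delta_N(y)\ll\tau^{1/8}+1/m$. Now let $\tau\to0$ and $m\to\infty$.
\end{proof}

\subsection{Corollaries}

We need to know that the sines in \eqref{fourier} are rarely small. For $\ell$ uniform in $Q$, uniformly in $h$, the probability that $r(h)|\widehat{f_\ell}(h)|<\tau^d$ is $O(\tau)$. By Markov's inequality, for any summable weights $c_h\ge0$,
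\begin{equation}\label{sides}
\sum_{h\ne0}c_h\,r(h)^2|\widehat{f_\ell}(h)|^2\ge\frac{\tau^{2d}}{2}\sum_{h\ne0}c_h\qquad\text{except with probability }O(\tau).
\end{equation}

\begin{proof}[Proof of Theorem \ref{criterion}]
By \eqref{variance} and \eqref{sides}, $\sigma_N^2\gg\tau^{2d}S_N$ except with probability $O(\tau)$. Theorem \ref{main} thus gives (i).

For (iii), take $N=2^{2^j}$ and $\tau=j^{-2}$. The Borel--Cantelli lemma, \eqref{variance} and $S_{N^2}\ll S_N$ show that for a.e.\ $\ell$ we have $\sigma_N^2\gg S_N(\log\log N)^{-4d}$ for all large $N$. Theorem \ref{almostsure} applies.

To prove (ii), fix a small $\tau$. For each large $N$ we can choose $\ell$ such that $\int(\Delta_N+\Delta_{2N})\dd y=o(1)$, and such that the inequality in \eqref{sides} holds for $c_h=r(h)^{-2}\mathbf{1}_{\{\|h\cdot\alpha\|\le1/(2N)\}}$. Then choose $y$ with $\Delta_N(y)$, $\Delta_N(y+N\alpha)$ and $\Delta_{2N}(y)$ all $o(1)$. The distribution on $[0,2N)$ is the average of those on its two halves. So for some real $a,a'$ and $\rho=\sigma_{2N}/\sigma_N\ge1$,
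\[ \tfrac12\Phi(u)+\tfrac12\Phi(u-a)=\Phi((u-a')/\rho)+o(1)\qquad\text{uniformly in }u. \]
The left side grows by more than $1/3$ on $[-1,1]$. Hence $\rho$ and $a'$ stay bounded, and then so does $a$. The characteristic function of the left side has a real zero unless $a=0$, so every limit point has $a=0$ and $\rho=1$. Consequently $\sigma_{2N}^2-\sigma_N^2=o(S_N)$. On the other hand, by \eqref{variance} and the choice of $\ell$,
\[ \sigma_{2N}^2-\sigma_N^2=\sum_{h\ne0}|\widehat f(h)|^2\frac{\sin^4\pi N\theta}{4N^2\sin^4\pi\theta}\gg N^2\sum_{h\ne0}c_h\gg S_{4N}-S_{2N}. \]
Thus $S_{4N}\sim S_{2N}$, and $\delta_N\to0$.

It remains to prove the claim on dimension. We use examples in which the first coordinate dominates. Let $B=2d+2$. Let the partial quotients of $\alpha_1$ be $a_{j^2}=j^B$, and at most $H$ at all other indices. Deleting the $a_{j^2}$ changes the logarithm of the denominator $q_k$ by $O(\sqrt k\log k)$. This deletion is therefore H\"older continuous with every exponent below $1$, and by Jarn\'ik's theorem the dimension of the set of such $\alpha_1$ tends to $1$ as $H\to\infty$.

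Consider first the terms of $S_N$ with $h=(n,0,\dots,0)$. We have $\log q_k\asymp k$, and the points $n\alpha_1$, $0\le n<q_{k+1}$, are $1/(2q_{k+1})$-separated modulo $1$. Hence $\sum_{q_k\le n<q_{k+1}}(n\|n\alpha_1\|)^{-2}\asymp a_{k+1}^2$, and the term $n=q_k$ alone has this order. These terms thus contribute $\asymp(\log N)^{B+1/2}$ to $S_N$. The integers $n$ with $\|n\alpha_1\|\le2/M$ are $q_k$-separated, where $k$ is minimal with $\|q_k\alpha_1\|\le4/M$. So the contribution to $S_M-S_{M/2}$ is $\ll(M/q_k)^2\ll a_{k+1}^2\ll(\log N)^B$.

Over the remaining $h$, the series
\[ \sum_h\min\Big\{1,\big(r(h)\|h\cdot\alpha\|\log^{d+1}(2|h|_\infty)\big)^{-2}\Big\} \]
has a finite integral in $(\alpha_2,\dots,\alpha_d)\in[0,1]^{d-1}$, so it converges a.e. The terms of $S_N$ with $|h|_\infty>N^2$ sum to $O(1)$. For a.e.\ $(\alpha_2,\dots,\alpha_d)$, the remaining $h$ thus contribute $O((\log N)^B)$ to $S_N$, and \eqref{regular} holds with $\varepsilon=1/2$. Marstrand's slicing inequality \cite[Chapter 7]{FA} finishes the proof.
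\end{proof}

\subsection{Algebraic vectors}

Suppose that $\inf_{h\ne0}r(h)\|h\cdot\alpha\|>0$. For $p=d$ this corresponds to the admissible lattices of \cite{SK}. Then $|s(h)|\ge\log N-O(1)$ for all $h\ne0$. By \eqref{pigeonhole}, the $h$ whose shape rounds up to $x$ have total weight $O(Ne^{-|x|})$. Summing over $x$ with one coordinate fixed gives, for all $0\le i\le p$ and $j\ge0$,
\begin{equation}\label{admissible}
\sum_{j\le s_i(h)<j+1}w(h)\ll(\log N)^{p-1},\qquad\text{and in particular}\qquad S_N-S_{N/2}\ll(\log N)^{p-1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{algebraic}]
To $h\ne0$ attach the element $\xi\in h\cdot\alpha+\Z$ with $|\xi|<1/2$. This is a bijection onto the nonzero $\xi\in\mathcal{M}$ with $|\xi|<1/2$, and $h\cdot b_i=\xi^{(i)}-\xi$. Hence $r(h)\|h\cdot\alpha\|\gg|\mathrm{Nm}(\xi)|\gg1$, and \eqref{admissible} holds with $p=d$. Note also that $\det(b_1,\dots,b_d)^2=\mathcal{D}$.

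Let $\mathcal{H}_N$ be the set of $h$ with $|\xi|\ge1/N$ and $|\xi^{(i)}|\ge1$ for $1\le i\le d$. On this set $w(h)\asymp\mathrm{Nm}(\xi)^{-2}$, and by \eqref{admissible} the other $h$ have total weight $O((\log N)^{d-1})$. From \eqref{fourier} and \eqref{variance},
\begin{equation}\label{algvariance}
\sigma_N^2=\frac{\mathcal{D}}{4\pi^{2d+2}}\sum_{h\in\mathcal{H}_N}\frac{1}{\mathrm{Nm}(\xi)^2}\prod_{i=1}^d\sin^2(\pi\ell_i\,h\cdot b_i)+O((\log N)^{d-1}).
\end{equation}
Indeed, the relative error in each term is $O(\xi^2+(N\xi)^{-2}+\sum_{i\ge1}|\xi^{(i)}|^{-1})$, and \eqref{admissible} turns the sum of these errors into geometric series.

The elements of an orbit $U\xi$ that occur in $\mathcal{H}_N$ correspond to the points of a translated lattice of covolume $\mathcal{R}$ in the region
\[ \left\{x\in[0,\infty)^d:\log|2\,\mathrm{Nm}(\xi)|<x_1+\dots+x_d\le\log|N\,\mathrm{Nm}(\xi)|\right\}. \]
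Their number is asymptotic to $(\log N)^d/(d!\,\mathcal{R})$, and is uniformly $\ll|\mathrm{Nm}(\xi)|^{1/2}(\log N)^d$. The sum of $|\mathrm{Nm}(\xi)|^{-3/2}$ over the orbits converges. By dominated convergence,
\begin{equation}\label{zeta}
\sum_{h\in\mathcal{H}_N}\frac1{\mathrm{Nm}(\xi)^2}\sim\frac{(\log N)^d}{d!\,\mathcal{R}}\sum_{\xi\in(\mathcal{M}\setminus\{0\})/U}\frac1{\mathrm{Nm}(\xi)^2}.
\end{equation}
In particular $S_N\asymp(\log N)^d$, and \eqref{regular} holds with $\varepsilon=1$.

Expand the product in \eqref{algvariance} using $\sin^2x=(1-\cos2x)/2$. Each nonconstant term contains a factor $\cos(2\pi\ell_i\,h\cdot b_i)$ for some $i$. Integrating first in $\ell_i$, the mean square over $Q$ of the corresponding sum is
\[ \ll\sum_{h,h'\in\mathcal{H}_N}w(h)w(h')\min\left\{1,\frac1{\big||h\cdot b_i|-|h'\cdot b_i|\big|}\right\}\ll(\log N)^{2d-1}, \]
again by \eqref{admissible}. By the Borel--Cantelli lemma, for a.e.\ $\ell$ these sums are $o((\log N)^d)$ along $N=2^{j^2}$. The sum in \eqref{algvariance} is nondecreasing in $N$, so it is asymptotic to $2^{-d}$ times \eqref{zeta} along all $N$. This is the stated variance, and Theorem \ref{almostsure} gives the limit law.
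\end{proof}

\section{Related limit theorems}\label{relatedsection}

\subsection{Logarithmic singularities}

The case $p=1$, $r(h)=|h|_\infty^d$ is the setting of the higher dimensional sums in \cite{BO1,FR}. It includes $f(x)=\sum_{h\ne0}|h|_2^{-d}e^{2\pi ih\cdot x}$, which has a logarithmic singularity at the origin. For $d=1$ the ergodic sums are, up to a constant factor, logarithms of shifted Sudler products (compare \cite{BO2}). For $d=2$, $f$ is a multiple of the Green function of the torus.

\begin{thm}\label{logarithmic}
Let $r(h)=|h|_\infty^d$ and $|\widehat f(h)|\asymp1/r(h)$. Then $\Delta_N\to0$ in measure on $\T^d$ if and only if $S_{2N}\sim S_N$. If $\alpha$ is badly approximable, that is, $\inf_{h\ne0}|h|_\infty^d\|h\cdot\alpha\|>0$, then $\sigma_N^2\asymp\log N$ and $\Delta_N(y)\to0$ for a.e.\ $y$.
\end{thm}

\begin{proof}
Here $\sigma_N^2\asymp S_N$ and $\beta_N=\delta_N$, so Theorem \ref{main} gives the sufficiency. The necessity is the proof of Theorem \ref{criterion} (ii), with the lower bound on $|\widehat f|$ in place of \eqref{sides}. For badly approximable $\alpha$, \eqref{admissible} and Dirichlet's theorem give $S_M-S_{M/2}\asymp1$. Thus $S_N\asymp\log N$ and $\delta_N\ll1/\log N$, and Theorem \ref{almostsure} applies.
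\end{proof}

\subsection{A random starting point}

One can also fix the length of the sum and randomize $y$. For circle rotations this was studied by Conze and Le Borgne \cite{CL}. The same Diophantine sum controls this problem in every dimension. Let $\lambda$ be the Lebesgue measure on $\T^d$.

\begin{thm}\label{spatial}
In the setting of Theorem \ref{main}, with the same dependence of the constants,
\[ \sup_{u\in\R}\big|\lambda\{y:D_N(y)\le u\|D_N\|_2\}-\Phi(u)\big|\ll\beta_N^{\,c}\,\frac{S_N}{\|D_N\|_2^2}. \]
\end{thm}

\begin{proof}
The function $\tilde f(x)=f(x+N\alpha)-f(x)$ satisfies our assumptions with $2C_0$ in place of $C_0$. Its ergodic sums are $D_N(y+n\alpha)-D_N(y)$. Let $2^J\le N<2^{J+1}$, and $A(y)=2^{-J}\sum_{n<2^J}D_N(y+n\alpha)$. Then $\|D_N\|_2^2=\tilde\sigma_{2^J}^2+\|A\|_2^2\ll S_N$, and by \eqref{slice},
\[ \|A\|_2^2\ll\sum_{h\ne0}w(h)(T_h/N)^2\ll\delta_NS_N . \]
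Apply Lemmas \ref{square} and \ref{martingale} to $\tilde f$ on the single interval $[0,2^J)$, as in the proof of Theorem \ref{main}. On average over $y$, the distribution in $n$ of $D_N(y+n\alpha)/\|D_N\|_2$ is within the stated error of $\Phi$. When $y$ and $n$ are both random, $y+n\alpha$ is uniform on $\T^d$, and the theorem follows.
\end{proof}

\end{document}
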